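\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\ua}{u_{\mathrm{app}}}
\newcommand{\pa}{p_{\mathrm{app}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{Nonlinear enhanced dissipation for the Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that in every dimension $d\geq 2$, a solution of the unforced Navier--Stokes equations on $\R^d$ can decay at a better algebraic rate than the heat flow of its initial data, and we find the sharp threshold for this gain. For $0<\alpha<1$ and $\frac\alpha2<\beta<\frac{\alpha}{1+\alpha}$, we construct smooth data vanishing at infinity whose heat flow has size $t^{-\alpha/2}$ in $L^\infty$, while the Navier--Stokes solution is global, smooth and of size $t^{-\beta}$. No exponent above $\frac{\alpha}{1+\alpha}$ is possible. This threshold is the exponent found by Ghoul, Masmoudi and Pacherie for the viscous Burgers equation. Our solutions have an explicit asymptotic profile made of nested shear layers, and they are stable under perturbations that are analytic along the layers.
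\end{abstract}

\section{Introduction and presentation of the results}

This paper deals with the large time decay of solutions to the incompressible Navier--Stokes equations
\begin{equation}\label{NS}
\left\{\begin{array}{l}
\partial_t u-\Delta u+u\cdot\nabla u+\nabla p=0,\qquad \dv u=0,\\
u_{|t=0}=u_0
\end{array}\right.
\end{equation}
in $\R^d$, $d\geq2$, when $u_0$ is bounded and tends to zero at infinity more slowly than $|x|^{-1}$. By a solution we mean a field that is bounded on finite time intervals and satisfies
\begin{equation}\label{mild}
u(t)=e^{t\Delta}u_0-\int_0^t e^{(t-t')\Delta}\PP\dv(u\otimes u)(t')\,dt',
\end{equation}
where $\PP$ is the Leray projector. Such a solution is unique, and smooth for $t>0$ (see \cite{GIM}, \cite{KNSS}).

For data with more decay, the classical results give the same exponent for (\ref{NS}) as for the heat equation. In dimensions $2$ and $3$, for $0<\sigma\leq\frac{d+2}4$, a Leray solution is $O(t^{-\sigma})$ in $L^2$ if and only if $e^{t\Delta}u_0$ is (see \cite{W}, \cite{Sk}, \cite{BPZ}). For tails of size $|x|^{-1}$, the rate in $L^\infty$ is $t^{-1/2}$ for both equations, for small data \cite{Pl} and for integrable vorticity in the plane \cite{GW}.

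Ghoul, Masmoudi and Pacherie \cite{GMP} showed that the viscous Burgers equation behaves differently for tails of size $|x|^{-\alpha}$ with $\alpha<1$. The heat flow then decays like $t^{-\alpha/2}$. For $\alpha>\frac14$, they constructed stable solutions decaying like $t^{-\frac{\alpha}{1+\alpha}}$, and they called this effect nonlinear enhanced dissipation. They asked whether it extends to higher dimension, and in particular whether similar profiles exist for the two-dimensional Euler or Navier--Stokes equations. Self-similar solutions of the two-dimensional Euler equations with large $(-\alpha)$-homogeneous data have since been obtained in \cite{Choi} and \cite{HQSZ}. These are weak solutions with unbounded vorticity, and they do not yield a decay rate for (\ref{NS}).

We first observe that the Burgers exponent limits what can happen for (\ref{NS}).

\begin{proposition}\label{barrier}
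Let $\alpha\in\,]0,1[$. There is a constant $C=C(d,\alpha)$ such that every global solution of (\ref{NS}) satisfies
\[
\limsup_{t\to+\infty}t^{\frac\alpha2}\|e^{t\Delta}u_0\|_{L^\infty}\leq C\Big(\limsup_{t\to+\infty}t^{\frac{\alpha}{1+\alpha}}\|u(t)\|_{L^\infty}\Big)^{1+\alpha}.
\]
\end{proposition}

The short proof is in Appendix \ref{app}. Our main result is that every exponent strictly between the heat exponent and this limit does occur.

\begin{theorem}\label{main}
Let $d\geq2$, $\alpha\in\,]0,1[$ and $\beta\in\,]\frac\alpha2,\frac{\alpha}{1+\alpha}[$, and set $a=\frac{\beta(1-\alpha)}{1-2\beta}$. Let $U_0\neq0$ be a smooth divergence-free field on $\R^d\setminus\{0\}$, homogeneous of degree $-\alpha$, with zero angular momentum:
\begin{equation}\label{ang}
\int_{\Sp^{d-1}}(x_iU_{0,j}-x_jU_{0,i})=0\qquad\text{for all }i,j.
\end{equation}
Then there is a smooth divergence-free field $u_0$ with the following properties.
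\begin{enumerate}
\item $|u_0(x)|\leq C(1+|x|)^{-a}$, and $\lambda^\alpha u_0(\lambda\,\cdot)\to U_0$ in the sense of distributions as $\lambda\to+\infty$.
\item As $t\to+\infty$, uniformly in $z\in\R^d$,
\[ t^{\frac\alpha2}(e^{t\Delta}u_0)(\sqrt t\,z)\to (e^{\Delta}U_0)(z). \]
\item The solution of (\ref{NS}) is global, and for some $c_0\in\,]0,+\infty[$,
\[ t^\beta\|u(t)\|_{L^\infty}\to c_0\qquad\text{as }t\to+\infty. \]
\end{enumerate}
\end{theorem}

Together, the two statements show that $\frac\alpha{1+\alpha}$ is exactly the supremum of the Navier--Stokes decay exponents compatible with a heat flow of size $t^{-\alpha/2}$. Proposition \ref{profile} and Theorem \ref{stab} below give the asymptotic profile and its stability.

The field $U_0$ can be arbitrarily large. Condition (\ref{ang}) holds for every even field. In the plane it means that $U_0$ has zero circulation on the unit circle. For $d\geq3$, global regularity is part of the conclusion. The data have infinite energy, and they do not belong to $\dot B^{-1}_{\infty,\infty}$ since $t^{1/2}\|e^{t\Delta}u_0\|_{L^\infty}\to+\infty$.

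The result differs from that of \cite{GMP} in two respects. We do not reach the endpoint $\beta=\frac\alpha{1+\alpha}$. Also, $u_0$ is asymptotic to $U_0$ only weakly, because it carries oscillations of amplitude $|x|^{-a}$. Here $a<\alpha$, and $a\to\alpha$ as $\beta$ approaches the endpoint.

Enhanced dissipation is well understood for a scalar carried by a given flow \cite{CKRZ}, and for perturbations of shear flows and vortices (see \cite{BMV}, \cite{CEW}, \cite{Ga}). There, a background flow mixes the quantity that decays. In Theorem \ref{main} there is no background, and the whole velocity field decays faster. To our knowledge, this is the first such example for (\ref{NS}) with slowly decaying data.

\subsection{Profile for the Navier--Stokes equations}

\subsubsection{The scales and the underlying stationary problem}

Throughout the paper we set
\[
b=\frac{1-\alpha}{2(1-2\beta)},\qquad a=2b\beta,\qquad\delta=\alpha-a.
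\]
The assumption on $\beta$ gives $\frac12<b<1$ and $\delta>0$. We will constantly use the relations
\begin{equation}\label{rel}
2b-2a=1-\alpha,\qquad 2b-1=a-\delta=\alpha-2\delta,\qquad b-1<-\delta.
\end{equation}
We also write
\[
r=|x|,\qquad n=\frac xr,\qquad\varphi(x)=\frac{r^{1-b}}{1-b},\qquad\tau=\frac{t}{r^{2b}},\qquad\Lambda=r+t^{\frac1{2b}}.
\]

Here is the heuristic picture. We add to $U_0$ a wave with phase $\varphi$ and amplitude $r^{-a}$, tangent to the spheres centered at the origin. Its wavelength is $r^b$, so viscosity removes it at time $r^{2b}$. Under the heat flow nothing else happens, and $U_0$ survives at radius $r$ until the much later time $r^2$.

Under (\ref{NS}), the Reynolds stress of the wave exerts a force of size $r^{-2a-1}$ during the time $r^{2b}$. This changes the mean velocity by $r^{2b-2a-1}=r^{-\alpha}$, which is enough to cancel $U_0$. Meanwhile the wave moves a particle by $r^{2b-a}=r^{1-\delta}$. This distance is small compared with $r$ exactly when $\beta<\frac\alpha{1+\alpha}$.

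The cancellation requires a symmetric matrix field $\Sigma$ on $\Sp^{d-1}$ such that
\begin{equation}\label{static}
U_0=\PP\dv\big(r^{1-\alpha}\Sigma(n)\big),\qquad\Sigma(n)n=0,\qquad\Sigma(n)>0\ \text{ on }n^\perp.
\end{equation}
Lemma \ref{stress} provides it, and this is the only use of (\ref{ang}). Let $c^\infty_1,\dots,c_d^\infty$ be the columns of $\Sigma^{1/2}$. The asymptotic profile is
\begin{equation}\label{U}
\mathcal U(z,\theta)=\frac{2}{|z|^{a}}\sum_{l=1}^d l\,c_l^\infty\Big(\frac z{|z|}\Big)e^{-l^2|z|^{-2b}}\cos l\theta .
\end{equation}
It is bounded, and it tends to zero as $z\to0$ and as $|z|\to\infty$.

\subsubsection{Construction of the profile}

Before it disappears, the mean flow displaces the layers by a distance that can be many wavelengths. We therefore describe the solution in a frame that follows the mean flow.

\begin{proposition}\label{profile}
Under the assumptions of Theorem \ref{main}, there exist $T_0\geq1$ and, for $t\geq T_0$, smooth diffeomorphisms $\Phi_t$ of $\R^d$, a smooth divergence-free field $\ua$ and a smooth function $\pa$ such that the following holds.
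\begin{enumerate}
\item We have $|D\Phi_t-I|\leq\min(\frac12,C\Lambda^{-\delta})$. For every $\varepsilon>0$, the error
\[ f=\partial_t\ua-\Delta\ua+\ua\cdot\nabla\ua+\nabla\pa \]
satisfies $|f(t,\Phi_t(x))|\leq C_\varepsilon t^{-1}\Lambda^{-d+\varepsilon}$.
\item As $t\to+\infty$,
\[ \sup_{x\in\R^d}\big|t^\beta\ua(t,\Phi_t(x))-\mathcal U\big(t^{-\frac1{2b}}x,\varphi(x)\big)\big|\to0. \]
\item For each $T\geq T_0$ we have $\ua(T)=V_T+\dv\Psi_T$, where $V_T,\Psi_T$ are smooth and, as $|y|\to\infty$,
\[ V_T(y)=U_0(y)+o(|y|^{-\alpha}),\qquad\Psi_T(y)=O(|y|^{b-a}),\qquad\dv\Psi_T(y)=O(|y|^{-a}). \]
\end{enumerate}
\end{proposition}

We prove this in Section \ref{sec2}. The waves are computed forward in time, while the mean flow and the frame are computed backward from $t=+\infty$.

The production of a large scale flow by decaying oscillations goes back to Bourgain and Pavlovi\'c \cite{BP}. It was developed, with prescribed stresses as in convex integration \cite{DS}, by Coiculescu and Palasek \cite{CP}, Palasek \cite{Pa}, and Cheskidov and Hou \cite{CH}. Those works concern norm growth, non-uniqueness and existence for rough data. Expansions for large oscillations carried by a mean flow appear in \cite{MPP} and \cite{Ch}. Our construction borrows from these ideas.

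\subsubsection{Stability of the profile}

We say that a function on $\R^d$ has \emph{degree at most $k$} if, on almost every sphere centered at the origin, it coincides with a polynomial of degree at most $k$. For vectors and matrices this refers to the Cartesian components. Let $\mathcal Z$ be the space of divergence-free fields for which
\[
\|X\|_{\mathcal Z}=\inf\sum_{k\geq0}e^{3k}\sum_{j\leq4}\|(1+r)^d\nabla^jX_k\|_{L^\infty}
\]
is finite, the infimum being over all decompositions $X=\sum X_k$ with $X_k$ of degree at most $k$. These fields are analytic in the angular variables. They are dense among the divergence-free fields of $L^2$.

\begin{theorem}\label{stab}
Let $\ua,\Phi_t$ be as constructed in Proposition \ref{profile}. For every large $T$ there is $\nu>0$ with the following property. If $\|X^{\mathrm{in}}\|_{\mathcal Z}\leq\nu$ and $v_0$ is defined by
\[ v_0\circ\Phi_T=(\det D\Phi_T)^{-1}D\Phi_T\,X^{\mathrm{in}}, \]
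then the Navier--Stokes solution with $u(T)=\ua(T)+v_0$ is global, and
\[
\|u(t)-\ua(t)\|_{L^\infty}\leq t^{-\frac12}\qquad\text{for all }t\geq T.
\]
\end{theorem}

The proof occupies Section \ref{sec3}. We make two remarks.
\begin{itemize}
\item Since $\beta<\frac12$, all these solutions have the asymptotic profile (\ref{U}). Theorem \ref{main} follows by taking $v_0=0$ and shifting time.
\item The Reynolds number of the layers is $r^{b-a}=r^{(1-\alpha)/2}$, which is unbounded. Periodic shear flows are unstable in this regime (see \cite{MS}, \cite{CDMV}), and a direct energy estimate would lose a factor $\exp(Ct^{1/2-\beta})$. The error $f$ is only polynomially small, so it cannot compensate for such a loss. This is the main difficulty, even when $v_0=0$.
\end{itemize}

To overcome it, we write the perturbation as
\[
u-\ua=(\partial_t+\ua\cdot\nabla-\Delta)\xi-\xi\cdot\nabla\ua,\qquad\dv\xi=0.
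\]
This is a viscous version of the Lagrangian displacement of Frieman and Rotenberg \cite{FR}; see also the diffusive displacement of Constantin \cite{Co}. The large term containing $\nabla\ua$ cancels in the equation for $\xi$. In the moving frame, that equation is a perturbation of $(\partial_t-\Delta)^2\xi=0$, and the only derivatives not controlled by diffusion are tangent to the layers. We absorb them with a shrinking radius of tangential analyticity, a device used for slowly varying data by Chemin, Gallagher and Paicu \cite{CGP}. The total loss of radius is finite because $\delta>0$.

\subsection{Some related open problems}

We do not know whether the endpoint $\beta=\frac{\alpha}{1+\alpha}$ is attained. It corresponds to $\delta=0$, where both parts of our proof fail. Condition (\ref{ang}) reflects the fact that a stress tangent to the spheres transmits no torque, and it may be removable with layers of another shape. It also remains open whether enhanced dissipation occurs for data such that $u_0=U_0+o(|x|^{-\alpha})$ pointwise.

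\section{Construction of the profile}\label{sec2}

Here we prove Proposition \ref{profile}. We solve (\ref{static}) in Section \ref{s21} and introduce function classes in Section \ref{s22}. The approximate solution is built in Sections \ref{s23} to \ref{s25}, and Section \ref{s26} concludes. Repeated Cartesian indices are summed, and $(\dv A)_j=\partial_iA_{ij}$.

\subsection{Choice of the stress}\label{s21}

\begin{lemma}\label{stress}
There is a smooth symmetric matrix field $\Sigma$ on $\Sp^{d-1}$ satisfying (\ref{static}).
\end{lemma}

\begin{proof}
Let $\Pi=I-n\otimes n$, and let $\nabla_\Sp$ and $\dv_\Sp$ be the intrinsic operators of the sphere. If $\Sigma$ is symmetric with $\Sigma n=0$, and $g$ is a function on the sphere, then
\[
\dv(r^{1-\alpha}\Sigma)+\nabla(r^{1-\alpha}g)=r^{-\alpha}\big(\dv_\Sp\Sigma+\nabla_\Sp g+((1-\alpha)g-\tr\Sigma)\,n\big).
\]
On tangent fields, the operator $\dv_\Sp\circ\operatorname{Def}$, where $\operatorname{Def}$ is the symmetrized covariant derivative, is elliptic and self-adjoint. Its kernel consists of the Killing fields $n\mapsto Bn$ with $B$ antisymmetric. By (\ref{ang}), $\Pi U_0$ is orthogonal to this kernel. Hence there is a smooth symmetric tangential $\Sigma_0$ with $\dv_\Sp\Sigma_0=\Pi U_0$.

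Take $g=(U_0\cdot n+\tr\Sigma_0)/(d-\alpha)$ and $\Sigma=\Sigma_0-g\Pi$. Then
\[ U_0=\dv(r^{1-\alpha}\Sigma)+\nabla(r^{1-\alpha}g). \]
This identity persists if we add $M\Pi$ to $\Sigma$ and $M\frac{d-1}{1-\alpha}$ to $g$, and a large constant $M$ makes $\Sigma$ positive on $n^\perp$. Since $\alpha<1$, the identity and $\dv U_0=0$ hold in the sense of distributions on all of $\R^d$. Thus $U_0-\PP\dv(r^{1-\alpha}\Sigma)$ is divergence-free and curl-free. It belongs to $L^{p_1}+L^{p_2}$ for some $p_1,p_2\in\,]1,\infty[$, so it vanishes.
\end{proof}

The matrix $\Sigma^{1/2}=(\Sigma+n\otimes n)^{1/2}-n\otimes n$ is smooth. Its columns are tangent fields with $\sum_l c_l^\infty\otimes c_l^\infty=\Sigma$.

\subsection{Classes of slow and oscillating functions}\label{s22}

Let $\Omega_{ij}=x_i\partial_j-x_j\partial_i$. Degrees add under products, and radial functions have degree $0$. Having degree at most $k$ means that the expansion in spherical harmonics stops at order $k$, so $\Omega_{ij}$ and $e^{t\Delta}$ do not raise the degree. A derivative $\partial_j$ raises it by at most $1$, and $\PP=I+\int_0^\infty\nabla\dv e^{t\Delta}dt$ raises it by at most $2$.

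Given a family of seminorms on smooth functions on $[T_0,\infty[\times\R^d$, the \emph{associated class} consists of the sums $g=\sum_{k\geq0}g_k$, with $g_k$ smooth and of degree at most $k$ in $x$, such that
\[
\sum_ke^{2k}N(g_k)<\infty\qquad\text{for every seminorm $N$ of the family.}
\]
For $m\in\R$, let $S^m$ be the class associated with the seminorms
\[
\sup\Lambda^{j-m-\varepsilon}|(t\partial_t)^i\nabla^jg|,\qquad i,j\geq0,\ \varepsilon>0.
\]
Let $O^m$ be the set of trigonometric polynomials in an extra variable $\theta$ whose coefficients belong to the class associated with
\[
\sup r^{j-m-\varepsilon}(1+\tau)^{M}|(t\partial_t)^i\nabla^jg|,\qquad i,j,M\geq0,\ \varepsilon>0,
\]
all pieces $g_k$ being required to vanish for $r\leq1$. We write $\langle\cdot\rangle$ for the mean in $\theta$, and $\partial_\theta^{-1}$ for the mean zero primitive of a mean zero function.

The Leibniz rule and the identity $\Lambda=r(1+\tau^{1/2b})$ give
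\[
S^mS^{m'}\subset S^{m+m'},\qquad S^mO^{m'}+O^mO^{m'}\subset O^{m+m'},\qquad\langle O^m\rangle\subset S^m.
\]
The operator $\nabla$ lowers the exponent by $1$, while $t\partial_t$, $\Omega_{ij}$ and $\partial_\theta$ preserve it. We have $\sqrt t\in S^b$, $t\in S^{2b}$, $r^cO^m= O^{m+c}$ and $nO^m\subset O^m$.

\begin{lemma}\label{ops}
\begin{enumerate}
\item If $-d<m<0$, then $\PP S^m\subset S^m$.
\item If $m<0$ and $g\in S^m$, then $\int_t^\infty g(t')\frac{dt'}{t'}\in S^m$.
\item If $g\in O^m$ and $\langle g\rangle=0$, the solution of $t(\partial_t-r^{-2b}\partial_\theta^2)h=g$, $h(T_0)=0$, is in $O^m$.
\item If $m<0$ and $g\in S^m$, then $(1+g)^{-1}\in S^0$ after increasing $T_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operators in the first three items raise the degree by at most $2$. It is therefore enough to bound each seminorm of the image by finitely many seminorms of $g$. We may take $\varepsilon$ small, and we write $m'=m+\varepsilon$.

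1. The projector commutes with $t\partial_t$. Fix $(t,x)$ and split $g$ with a smooth cutoff equal to $1$ on $B(x,\Lambda/4)$ and supported in $B(x,\Lambda/2)$. By scaling and the bounds on $j+1$ derivatives, the inner part contributes $O(\Lambda^{m'-j})$ to $\nabla^j\PP g(x)$. For the outer part we differentiate the kernel, and we use
\[
\int_{|x'-x|\geq\Lambda/4}|x-x'|^{-d-j}\big(|x'|+t^{\frac1{2b}}\big)^{m'}dx'\leq C\Lambda^{m'-j}\qquad(-d<m'<0).
\]

2. We have $\int_t^\infty\Lambda(t',x)^{m'-j}\frac{dt'}{t'}\leq C\Lambda^{m'-j}\ln(2+r)$, and the logarithm is absorbed by $\Lambda^\varepsilon$. Applying $t\partial_t$ to the integral gives $-g$.

3. For $l\neq0$, the Fourier coefficients in $\theta$ satisfy
\[ \hat h_l(t)=\int_{T_0}^te^{-l^2(\tau-\tau')}\hat g_l(t')\frac{dt'}{t'},\qquad\tau'=t'r^{-2b}. \]
The $x$-derivatives of order $j$ of the exponential are $O(r^{-j}e^{-(\tau-\tau')/2})$. Spatial derivatives are then bounded using $1+\tau\leq(1+\tau')(1+\tau-\tau')$ and $\int_1^\infty(1+\tau')^{-1}\frac{dt'}{t'}\leq C\ln(2+r)$. Time derivatives follow from $t\partial_t\hat h_l=\hat g_l-l^2\tau\hat h_l$.

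4. For large $T_0$ we have $\sum_ke^{2k}\sup|g_k|\leq\frac12$. By the Leibniz rule, the sum associated with a seminorm of indices $i,j$ is $O(M^{i+j}2^{-M})$ for the power $g^M$. So the Neumann series converges in $S^0$.
\end{proof}

We will increase $T_0$ finitely many times, always restricting the functions already constructed. For a vector field $g\in S^m$ with $m\leq-\alpha$, set
\[
\mathcal Ig(t,x)=\int_{T_0}^tg(t',0)\,dt'-\int_t^\infty\big(g(t',x)-g(t',0)\big)dt'.
\]
Since $tDg\in S^{m+\alpha-2\delta}$ has a negative exponent, the last integral converges, and Lemma \ref{ops} gives
\begin{equation}\label{I}
\partial_t\mathcal Ig=g,\qquad D\mathcal Ig\in S^{m+\alpha-2\delta}.
\end{equation}

\subsection{The equations in the moving frame}\label{s23}

Functions of $(t,x,\theta)$ will be evaluated at $\theta=\varphi(x)$. The gradient then acts as
\[ \D=\nabla+r^{-b}n\,\partial_\theta, \]
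whose components commute. We call $h\in O^m$ a \emph{wave} if $h$ is a vector field with $h\cdot n=0$ and $\langle h\rangle=0$. For a wave we set
\begin{equation}\label{C}
A[h]=r^b\partial_\theta^{-1}(n\otimes h-h\otimes n),\qquad(\mathcal Ch)_j=\D_iA[h]_{ij}.
\end{equation}
Antisymmetry gives $\D\cdot\mathcal Ch=0$. Moreover $\mathcal Ch-h=\dv A[h]\in O^{m+b-1}\subset O^{m-\delta}$, the divergence being taken at fixed $\theta$.

A collection $(\Phi,W,P,h,Q)$ of smooth functions is \emph{admissible} if, with $F=D\Phi$,
\[
F-I\in S^{-2\delta},\qquad W\in S^{-\alpha},\qquad t\nabla P\in S^{-\alpha},\qquad h\in O^{-a},\qquad tQ\in O^{b-\alpha},
\]
and if $\dv W=0$, $h$ is a wave and $\langle Q\rangle=0$. Put $J=\det F$ and $K=J^{-1}F$. For large $T_0$ we have $|F-I|\leq\frac12$, so each $\Phi_t$ is a diffeomorphism. By Lemma \ref{ops}, the functions $J^{-1}$, $F^{-1}$ and $K$ differ from the identity by elements of $S^{-2\delta}$. If $F$ is changed by an element of $S^m$ with $m\leq-2\delta$, they also change by elements of $S^m$.

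We identify a function of the physical position $y=\Phi_t(x)$ with the corresponding function of $x$. The physical gradient is then $\nabla^\Phi=F^{-T}\nabla$, and the physical time derivative is $\partial_t-\partial_t\Phi\cdot\nabla^\Phi$. We write $\Delta^\Phi=\nabla^\Phi\cdot\nabla^\Phi$ and $\D^\Phi=F^{-T}\D$. For any vector field $X$, the Piola identity gives
\begin{equation}\label{piola}
\nabla^\Phi\cdot(KX)=J^{-1}\dv X,\qquad KX\cdot\nabla^\Phi=J^{-1}X\cdot\nabla.
\end{equation}

Given an admissible collection, define
\[
Z=\mathcal Ch,\qquad V=KW,\qquad w=KZ,\qquad\ua=V+w,\qquad\pa=P+Q,
\]
where $\theta=\varphi(x)$ in the last two formulas. By (\ref{piola}), $\ua$ is divergence-free in the physical variable. Its error is given by
\begin{equation}\label{f}
tf=E_1+E_2+tE_0\cdot\D^\Phi(V+w),
\end{equation}
where
\begin{align*}
E_0&=V-\partial_t\Phi,\\
E_1&=t\big(\partial_tV-\Delta^\Phi V+J^{-1}\langle Z\cdot\D w\rangle+\nabla^\Phi P\big),\\
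E_2&=t\big(\partial_tw-\D^\Phi\cdot\D^\Phi w+J^{-1}Z\cdot\nabla V+J^{-1}(Z\cdot\D w-\langle Z\cdot\D w\rangle)+\D^\Phi Q\big).
\end{align*}
Note that $\langle E_2\rangle=0$. By (\ref{rel}), the following mapping properties hold, the last one for any wave $g\in O^{m'}$:
\begin{align}
t\Delta^\Phi&:S^m\to S^{m-2\delta},\label{m1}\\
\D^\Phi-r^{-b}n\partial_\theta&:O^m\to O^{m-b-\delta},\label{m2}\\
t(\D^\Phi\cdot\D^\Phi-r^{-2b}\partial_\theta^2)&:O^m\to O^{m-\delta},\label{m3}\\
t\,\mathcal Cg\cdot\D&:S^m+O^m\to O^{m+m'+a-\delta}.\label{m4}
\end{align}
For (\ref{m4}) we use $r^{-b}\,n\cdot\mathcal Cg\in O^{m'-1}$, which holds because $g\cdot n=0$.

\subsection{The first approximation}\label{s24}

Choose tangent polynomial fields $c_l^j$ on the sphere that converge to $c_l^\infty$ in $C^\infty$ as $j\to\infty$. By repeating terms, we may assume that their degrees are at most $k_j$ with $k_j/j\to0$. Let $\chi\in C_c^\infty(]\frac12,2[)$ satisfy $\sum_{j\geq1}\chi(2^{-j}r)=1$ for $r\geq2$, and define
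\begin{gather*}
c_l(x)=\sum_{j\geq1}\chi(2^{-j}r)\,c_l^j(n),\\
h_0=2r^{-a}\sum_{l=1}^d l\,c_l\,e^{-l^2\tau}\cos l\theta,\qquad
\mathcal R=r^{1-\alpha}\sum_{l=1}^d c_l\otimes c_l\,e^{-2l^2\tau}.
\end{gather*}
Since $\sum_je^{4k_j}2^{-\varepsilon j}<\infty$ for every $\varepsilon>0$, the field $h_0$ is a wave in $O^{-a}$, and $\mathcal R\in S^{1-\alpha}$. Using $1-\alpha-2b=-2a$, we find
\begin{equation}\label{lead}
(\partial_t-r^{-2b}\partial_\theta^2)h_0=0,\qquad\partial_t\mathcal R=-\langle h_0\otimes h_0\rangle.
\end{equation}
We complete $h_0$ to an admissible collection by setting
\[
W_0=\PP\dv\mathcal R,\qquad\nabla P_0=-(I-\PP)\dv\langle h_0\otimes h_0\rangle,\qquad\Phi=x+\mathcal IW_0,\qquad Q=0.
\]
For this collection, $w-h_0\in O^{-a-\delta}=O^{-\alpha}$ and $E_0=(K-I)W_0\in S^{-\alpha-2\delta}$. From (\ref{m3}), (\ref{m4}) and (\ref{lead}) we get $E_2\in O^{-\alpha}$. Since $\D\cdot Z=0$,
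\[
tJ^{-1}\langle Z\cdot\D w\rangle=tJ^{-1}\dv\langle Z\otimes w\rangle\in t\dv\langle h_0\otimes h_0\rangle+S^{-\alpha-\delta}.
\]
By (\ref{lead}), $\partial_tW_0+\dv\langle h_0\otimes h_0\rangle+\nabla P_0=0$. With (\ref{m1}), this gives $E_1\in S^{-\alpha-\delta}$.

\subsection{The correctors}\label{s25}

\begin{lemma}\label{corr}
There is an admissible collection such that
\[
h-h_0\in O^{-\alpha},\qquad W-W_0\in S^{-\alpha-\delta},\qquad E_0\in S^{-d-1},\qquad tf\in S^{-d}+O^{-d}.
\]
\end{lemma}

\begin{proof}
We use three operations, each of which preserves admissibility. Increments are denoted by primes, and $\rho\geq\alpha$.

\emph{Step 1. Correction of the wave.} Suppose that $E_2\in O^{-\rho}$. Define
\[
t(\partial_t-r^{-2b}\partial_\theta^2)h'=-\Pi E_2,\quad h'(T_0)=0,\qquad tQ'=-r^b\partial_\theta^{-1}(E_2\cdot n).
\]
By Lemma \ref{ops}, $h'$ is a wave in $O^{-\rho}$. Also $tQ'\in O^{b-\rho}$ and $K\mathcal Ch'-h'\in O^{-\rho-\delta}$. Then (\ref{m2}) and (\ref{m3}) give
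\[
t(\partial_t-\D^\Phi\cdot\D^\Phi)K\mathcal Ch'+t\D^\Phi Q'\in-E_2+O^{-\rho-\delta}.
\]
By (\ref{m4}), the transport terms change by elements of $O^{-\rho-\delta}$. So the new $E_2$ is in $O^{-\rho-\delta}$, the error $E_1$ changes by an element of $S^{-\rho-\delta}$, and $E_0$ does not change.

\emph{Step 2. Correction of the mean flow.} Suppose that $E_1\in S^{-\rho}$ with $\rho<d$. Define
\[
W'=\int_t^\infty\PP E_1\frac{dt'}{t'},\qquad t\nabla P'=-(I-\PP)E_1.
\]
Both are in $S^{-\rho}$ by Lemma \ref{ops}. The new $E_1$ is
\[
t\partial_t\big((K-I)W'\big)-t\Delta^\Phi(KW')+(F^{-T}-I)\,t\nabla P'\in S^{-\rho-2\delta}.
\]
The error $E_2$ changes by $tJ^{-1}Z\cdot\nabla(KW')\in O^{-\rho-\delta}$, and $E_0$ changes by $KW'\in S^{-\rho}$.

\emph{Step 3. Correction of the frame.} Suppose that $E_0\in S^{-\rho}$, and add $\mathcal IE_0$ to $\Phi$. By (\ref{I}), the factors $J^{-1}$, $F^{-1}$ and $K$ change by elements of $S^{\alpha-\rho-2\delta}$. The new $E_0$ is $K'W\in S^{-\rho-2\delta}$.

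Each term of $E_1$ and $E_2$ is multilinear in these factors. When the factors are arbitrary elements of $S^0$, the terms of $E_1$ are in $S^{-\alpha}$ and those of $E_2$ are in $O^{-a}$. Hence $E_1$ changes by an element of $S^{-\rho-2\delta}$, and $E_2$ by an element of $O^{-\rho-\delta}$.

\emph{Step 4. Conclusion.} Consider the property
\[
(\mathrm H_\rho)\qquad E_2\in O^{-\rho},\qquad E_0,E_1\in S^{-\rho-\delta}.
\]
The first approximation satisfies $(\mathrm H_\alpha)$. Suppose that $(\mathrm H_\rho)$ holds and $\rho+\delta<d$. Applying Step 1 with $\rho$, and then Steps 2 and 3 with $\rho+\delta$, we obtain $(\mathrm H_{\rho+\delta})$.

After finitely many rounds, $(\mathrm H_\rho)$ holds with $\rho+\delta\geq d$. One more use of Step 1 gives $E_2\in O^{-d}$ and $E_0,E_1\in S^{-d}$. Finitely many uses of Step 3 preserve this and give $E_0\in S^{-d-1}$. Since $t\D^\Phi(V+w)\in S^{-2\delta}+O^{b-a}$ and $b-a<1$, formula (\ref{f}) shows that $tf\in S^{-d}+O^{-d}$. Finally, all the increments satisfy $h'\in O^{-\alpha}$ and $W'\in S^{-\alpha-\delta}$.
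\end{proof}

\subsection{End of the proof of Proposition \ref{profile}}\label{s26}

From now on we fix $T_0$ and the collection of Lemma \ref{corr}. The first item follows directly from that lemma.

For the second item, $V\in S^{-\alpha}$ and $w-h_0\in O^{-\alpha}$ are uniformly $o(t^{-\beta})$, because $\beta=\frac a{2b}$ and $a<\alpha$. With $z=t^{-1/2b}x$, the function $t^\beta h_0$ is given by (\ref{U}) with $c_l(x)$ in place of $c_l^\infty(n)$. The difference $c_l(x)-c_l^\infty(n)$ is bounded and tends to $0$ as $r\to\infty$. For bounded $r$, the factor $|z|^{-a}e^{-|z|^{-2b}}$ tends to $0$ uniformly as $t\to+\infty$. This proves the second item.

For the third item, fix $T$. The fields $\lambda^\alpha(\dv\mathcal R)(T,\lambda x)$ are bounded by $C|x|^{-\alpha}$. As $\lambda\to+\infty$, they converge to $\dv(r^{1-\alpha}\Sigma)$ in $C^1_{\mathrm{loc}}(\R^d\setminus\{0\})$. We pass to the limit in the singular integral defining $\PP$, using $C^1$ convergence near the singularity of the kernel and dominated convergence elsewhere. By (\ref{static}), $\lambda^\alpha W_0(T,\lambda x)\to U_0(x)$ uniformly on the unit sphere.

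Since $V-W_0\in S^{-\alpha-\delta}$ and $\Phi_T(x)=x+o(|x|)$, the field $V_T=V(T)\circ\Phi_T^{-1}$ equals $U_0+o(|y|^{-\alpha})$. Now define $\Psi_T\circ\Phi_T=J^{-1}FA[h]F^T$, with $t=T$ and $\theta=\varphi$. By (\ref{piola}), and because $A[h]_{ij}\partial_i\partial_j\Phi=0$, its physical divergence is $KZ=w$. The fields $c_l$ are bounded and $h-h_0\in O^{-\alpha}$, so $|w|\leq Cr^{-a}$ and $|A[h]|\leq Cr^{b-a}$. This completes the proof. \qed

\section{Stability of the profile}\label{sec3}

We now prove Theorem \ref{stab} and deduce Theorem \ref{main}. We work on $[T,\infty[$ with $T\geq T_0$. In Sections \ref{s31} to \ref{s34}, constants denoted by $C$ do not depend on $T$.

\subsection{The equation on the displacement}\label{s31}

In this subsection only, all derivatives are taken in the physical variables. Let
\[ \HH=\partial_t+\ua\cdot\nabla-\Delta. \]
The field $\ua+v$ solves the Navier--Stokes equations if $\dv v=0$ and
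\[ \HH v+v\cdot\nabla\ua+v\cdot\nabla v+f \]
is a gradient. We look for $v$ in the form
\begin{equation}\label{v}
v=\HH\xi-\xi\cdot\nabla\ua,\qquad\dv\xi=0.
\end{equation}
Then $v$ is the sum of $(\partial_t-\Delta)\xi$ and the Lie bracket of two divergence-free fields, so $\dv v=0$. Since $\HH\partial_j\ua=\partial_j\HH\ua-\partial_j\ua\cdot\nabla\ua$, we have
\[
\HH(\xi\cdot\nabla\ua)=v\cdot\nabla\ua+\xi\cdot\nabla\HH\ua-2\,\partial_i\xi_j\,\partial_j\partial_i\ua.
\]
We substitute $\HH\ua=f-\nabla P-\nabla Q$ and $\xi\cdot\nabla\nabla Q=\nabla(\xi\cdot\nabla Q)-\partial_jQ\,\nabla\xi_j$. This gives
\begin{equation}\label{key}
\HH v+v\cdot\nabla\ua=\mathcal L\xi+\nabla(\xi\cdot\nabla Q),
\end{equation}
where
\begin{equation}\label{L}
\mathcal L\xi=\HH^2\xi+2\,\partial_i\xi_j\,\partial_j\partial_i\ua-\partial_jQ\,\nabla\xi_j+\xi\cdot\nabla(\nabla P-f).
\end{equation}

\subsection{Structure of the linear operator}\label{s32}

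We return to the variable $x$ and write $\xi=KX$ with $\dv X=0$. All oscillating coefficients are evaluated at $\theta=\varphi(x)$. In these variables,
\[
\HH=\partial_t+E_0\cdot\nabla^\Phi+J^{-1}Z\cdot\nabla-\Delta^\Phi.
\]

Let $\mathcal M^c$ be the class associated with the seminorms $\sup t^{-c}|\Gamma g|$, where $\Gamma$ is any product of the operators $t\partial_t$, $\sqrt t\,\partial_i$ and $\Omega_{ij}$. Set $\kappa=\delta/4$. The phase $\varphi$ is radial, and $\sqrt t\,\D$ preserves $S^m+O^m$. Since $\Lambda\geq t^{1/2b}$ and $b<1$, it follows that
\begin{equation}\label{emb}
S^m+O^m\subset\mathcal M^0\quad\text{for }m<0,\qquad S^{-\delta}+O^{-\delta}\subset\mathcal M^{-2\kappa}.
\end{equation}

A \emph{word} is a product, possibly empty, of the operators
\[
\sqrt t\,\partial_i\ \ (\text{weight }1),\qquad t\partial_t\ \ (\text{weight }2),\qquad t^{-\kappa}\Omega_{ij}\ \ (\text{weight }2).
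\]
Its weight $|\Gamma|$ is the sum of the weights of its factors. An \emph{operator of order $\ell$} is a finite sum of terms $g\Gamma$, where $\Gamma$ is a word with $|\Gamma|\leq\ell$ and $g\in\mathcal M^0$ is matrix valued. We call it \emph{small} if all its coefficients are in $\mathcal M^{-\kappa}$.

Orders add under composition, and a composition is small if one factor is small. By (\ref{emb}), $g\,\Omega_{ij}$ is small of order $2$ whenever $g\in O^{-\delta}$.

\begin{lemma}\label{structure}
The operator $t\HH-t(\partial_t-\Delta)$ is small of order $2$. There is a small operator $\mathcal S$ of order $4$ such that, for every divergence-free $X$,
\[
t^2\mathcal L(KX)=t^2(\partial_t-\Delta)^2X-\mathcal SX.
\]
\end{lemma}

\begin{proof}
The operators $K-I$ and $\sqrt t(\nabla^\Phi-\nabla)$ are small, of orders $0$ and $1$. Hence $t(\Delta^\Phi-\Delta)$ is small of order $2$. So is $tE_0\cdot\nabla^\Phi$, because $\sqrt t\,E_0\in S^{-\delta}$. Since $h\cdot n=0$,
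\[
tZ\cdot\nabla=\frac tr\,n_ih_j\,\Omega_{ij}+\sqrt t\,(Z-h)\cdot\sqrt t\,\nabla.
\]
Both coefficients are in $O^{2b-a-1}=O^{-\delta}$, which proves the first claim. From $t^2\HH^2=(t\HH)^2-t\HH$, we deduce that $t^2\HH^2K-t^2(\partial_t-\Delta)^2$ is small of order $4$.

In the other terms of (\ref{L}), the contributions of $V$, $P$ and $f$ are small of order $1$, because
\[
t^{3/2}\nabla^\Phi\nabla^\Phi V\in S^{3b-2-\alpha}\subset S^{-\delta},\qquad t^2\D(\nabla^\Phi P-f)\in S^{-2\delta}+O^{b-d}\subset S^{-\delta}+O^{-\delta}.
\]
The contributions of $w$ and $Q$ are sums of terms
\[
\sqrt t\,\partial_i^\Phi(KX)\cdot\D^\Phi g,\qquad g=t^{3/2}\D_i^\Phi w\quad\text{or}\quad g=t^{3/2}Q.
\]
In both cases $g\in O^{2b-a}=O^{1-\delta}$. By (\ref{piola}), such a term equals
\[
\sqrt t\,\big((\partial_i^\Phi K)X\big)\cdot\D^\Phi g+J^{-1}(F^{-T})_{il}\,\sqrt t\,\partial_lX\cdot\D g.
\]
The first part is small of order $0$, since $\nabla K\in S^{-1}$ and $\sqrt t\,\D^\Phi g\in O^{1-\delta}$. For the second part, incompressibility turns the normal component of $\partial_lX$ into tangential derivatives:
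\[
r\,n\cdot\partial_lX=x_j\partial_lX_j-x_l\partial_jX_j=\Omega_{jl}X_j.
\]
Therefore, with $\nabla g$ taken at fixed $\theta$,
\[
\sqrt t\,\partial_lX\cdot\D g=\sqrt t\,\partial_lX\cdot\nabla g+\sqrt t\,r^{-b-1}\,\partial_\theta g\ \Omega_{jl}X_j.
\]
The coefficients $\nabla g$ and $\sqrt t\,r^{-b-1}\partial_\theta g$ are in $O^{-\delta}$, so this is small of order $2$.
\end{proof}

\subsection{Weighted estimates}\label{s33}

Fix
\[
s=2-\frac\alpha2,\qquad\frac{2(d+2)}\alpha<q<\infty,\qquad\gamma=1+\frac d{2q},\qquad\sigma(t)=1+t^{-\kappa},
\]
and write $\|g\|_*=\|r^sg\|_{L^q(\R^d)}$. We have
\begin{equation}\label{sq}
s+\frac{d+2}q<2\leq d,
\end{equation}
so $r^{sq}$ is a Muckenhoupt $A_q$ weight. We use three classical facts.
\begin{itemize}
\item The projector $\PP$ and the maximal function are bounded for $\|\cdot\|_*$ (see \cite[Chapter V]{St}). In particular $e^{t\Delta}$ and $\sqrt t\,\nabla e^{t\Delta}$ are bounded uniformly in $t$.
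\item Maximal regularity holds (see \cite{HHH}): if $g(t)=\int_T^te^{(t-t')\Delta}\phi(t')dt'$, then
\begin{equation}\label{MR}
\int_T^{T'}\|\nabla^2g\|_*^q\,dt\leq C\int_T^{T'}\|\phi\|_*^q\,dt.
\end{equation}
The constant is independent of $T'>T$ by scaling.
\item If $g$ has degree at most $k$, then $\|\Omega_{ij}g\|_*\leq k\|g\|_*$, and the same holds for radially weighted $L^\infty$ norms. This is Bernstein's inequality for trigonometric polynomials, applied on the orbits of $\Omega_{ij}$.
\end{itemize}

Define
\[
\|g\|_{k,c}=\Big(\int_T^\infty\big(t^{-c}e^{k\sigma(t)}\|g(t)\|_*\big)^q\frac{dt}t\Big)^{1/q}.
\]
Taking infima over all decompositions $g=\sum g_k$ with $g_k$ of degree at most $k$, we set
\[
\|g\|_\BB=\inf\sum_k\|g_k\|_{k,\gamma},\qquad\|g\|_{\BB_\infty}=\inf\sum_k\sup_{t\geq T,\,x}t^{-\frac12}e^{k\sigma(t)}(1+r)^{s-1}|g_k|.
\]
These norms define Banach spaces, as quotients of $\ell^1$ sums.

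Since $1\leq\sigma\leq2$, raising the degree by a fixed amount costs only a constant factor. In particular $\PP$ is bounded on $\BB$. Multiplication by an element of $\mathcal M^0$ is bounded on both spaces, and the norm is $O(T^{-\kappa})$ for an element of $\mathcal M^{-\kappa}$. Because degrees add, we also have
\begin{equation}\label{prod}
\|t^{-\frac12}r^cg\tilde g\|_\BB\leq\|g\|_{\BB_\infty}\|\tilde g\|_\BB\qquad\text{for }0\leq c\leq s-1.
\end{equation}
We measure the displacement with the following norm, where the sums run over words:
\[
\|X\|_{\mathcal X}=\sum_{|\Gamma|\leq4}\|\Gamma X\|_\BB+\sum_{|\Gamma|\leq2}\|\Gamma X\|_{\BB_\infty}.
\]

\begin{lemma}\label{green}
For $Y\in\BB$, let $X=\mathcal GY$ be the solution, given by Duhamel's formula, of
\[
t^2(\partial_t-\Delta)^2X=Y,\qquad X_{|t=T}=(\partial_t-\Delta)X_{|t=T}=0.
\]
Then $\|X\|_{\mathcal X}\leq C\|Y\|_\BB$. For $|\Gamma|\leq2$, the function $\Gamma X$ is continuous and vanishes at $t=T$.
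\end{lemma}

\begin{proof}
It is enough to treat $Y$ of degree at most $k$, with bounds by $C\|Y\|_{k,\gamma}$ and $C$ independent of $k$.

\emph{Step 1. One heat operator.} Let $c>0$, and let $t(\partial_t-\Delta)g=\phi$ with $g(T)=0$ and $\phi$ of degree at most $k$. We claim that
\begin{equation}\label{one}
\|\Gamma g\|_{k,c}\leq C_c\|\phi\|_{k,c}\qquad\text{for }|\Gamma|\leq2.
\end{equation}
We have $\|g(t)\|_*\leq CG(t)$ with $G(t)=\int_T^t\|\phi\|_*\frac{dt'}{t'}$. Put
\[ \mu=t^{-c}e^{k\sigma(t)},\qquad m=-t\mu'/\mu=c+\kappa kt^{-\kappa}. \]
Since $m$ is nonincreasing, $-t(m^{q-1}\mu^q)'\geq q\,m^q\mu^q$. An integration by parts gives, for every $T'>T$,
\[
\int_T^{T'}(m\mu G)^q\frac{dt}t\leq\int_T^{T'}(m\mu G)^{q-1}\mu\|\phi\|_*\frac{dt}t.
\]
By H\"older's inequality, $\|mg\|_{k,c}\leq C\|\phi\|_{k,c}$. This controls $g$, and also $t^{-\kappa}\Omega_{ij}g$ by Bernstein's inequality.

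Next, $(\partial_t-\Delta)(tg)=\phi+g$. Inequality (\ref{MR}) holds for every $T'$, so it also holds with the decreasing weight $\mu^q/t$ on both sides. This controls $t\nabla^2g$, and then $t\partial_tg=t\Delta g+\phi$. Finally, the identity $g=e^{t\Delta}g-\int_0^te^{\lambda\Delta}\Delta g\,d\lambda$ gives $\sqrt t\,\|\nabla g\|_*\leq C(\|g\|_*+t\|\Delta g\|_*)$. This proves (\ref{one}).

\emph{Step 2. Words of weight at most $4$.} Let $\zeta=t(\partial_t-\Delta)X$, so that $t(\partial_t-\Delta)(\zeta/t)=Y/t$. Step 1 with $c=\gamma-1>0$ gives
\[ \|\Gamma\zeta\|_{k,\gamma}\leq C\|Y\|_{k,\gamma}\qquad\text{for }|\Gamma|\leq2. \]
For $B=1,\ \partial_i,\ \partial_i\partial_j,\ \Omega_{ij}$ we have $t(\partial_t-\Delta)BX=B\zeta$. We apply Step 1 to these equations, with degree $k+2$ and with $c=\gamma,\ \gamma-\frac12,\ \gamma-1,\ \gamma+\kappa$ respectively.

Reordering the factors of a word produces only words of lower weight, multiplied by bounded functions of $t$. We therefore obtain $\|\Gamma X\|_{k,\gamma}\leq C\|Y\|_{k,\gamma}$ for every word with $|\Gamma|\leq4$, except $(t\partial_t)^2$. For that word we use $t\partial_tX=t\Delta X+\zeta$.

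\emph{Step 3. Pointwise bounds.} Let $q'$ be the conjugate exponent of $q$. By (\ref{sq}) we have $sq'<d$, so H\"older's inequality gives $|e^\Delta\phi|\leq C(1+r)^{-s}\|\phi\|_*$. By scaling, for $0\leq c\leq s-1$,
\[
\|r^ce^{\lambda\Delta}\phi\|_{L^\infty}\leq C\lambda^{-\eta}\|\phi\|_*,\qquad\eta=\frac12\Big(s-c+\frac dq\Big).
\]
Moreover $\eta q'<1$, again by (\ref{sq}).

Let $g=\Gamma X$ with $|\Gamma|\leq2$. It is a combination of the Duhamel integrals $BX$ and $\zeta/t$, with powers of $t$ as coefficients. The last estimate shows that it is continuous and vanishes at $T$. We extend it by zero for $t<T$. Duhamel's formula on $[t/2,t]$, with a cutoff in time, gives
\[
\|r^cg(t)\|_{L^\infty}\leq C\int_{t/2}^t(t-t')^{-\eta}\big(\|g\|_*+t'\|(\partial_t-\Delta)g\|_*\big)\frac{dt'}{t'}\leq Ct^{\gamma-\eta}e^{-k\sigma(t)}\|Y\|_{k,\gamma}.
\]
Here we used H\"older's inequality, Step 2, and $\sigma(t')\geq\sigma(t)$. Since $\gamma-\eta=1-\frac{s-c}2\leq\frac12$, the cases $c=0$ and $c=s-1$ give the bound in $\BB_\infty$.
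\end{proof}

We write $v[X]$ for the field (\ref{v}) with $\xi=KX$.

\begin{lemma}\label{source}
We have $\|t^2f\|_\BB\leq CT^{1-\gamma}$, and
\begin{gather}
\|t^2v[X]\cdot\nabla^\Phi v[\tilde X]\|_\BB\leq C\|X\|_{\mathcal X}\|\tilde X\|_{\mathcal X},\label{bil}\\
|v[X]|\leq Ct^{-\frac12}(1+r)^{-\frac{s-1}2}\|X\|_{\mathcal X}.\label{pt}
\end{gather}
\end{lemma}

\begin{proof}
By (\ref{sq}), $\|(1+r)^{-d+\varepsilon}\|_*$ is finite for small $\varepsilon>0$. Lemma \ref{corr} then gives
\[ \|t^2f\|_\BB\leq C\Big(\int_T^\infty t^{(1-\gamma)q}\frac{dt}t\Big)^{1/q}\leq CT^{1-\gamma}. \]
Next, we have
\[
tv[X]=t\HH(KX)-J^{-1}X\cdot t\nabla V-J^{-1}X\cdot t\D w.
\]
Here $t\nabla V\in S^{-2\delta}$. Both $t\D w$ and $t^{3/2}\D\D w$ belong to
\[ O^{b-a}=O^{\frac{1-\alpha}2}=r^{\frac{s-1}2}\,O^{-\frac\alpha4}. \]
By (\ref{emb}) and Lemma \ref{structure},
\[ tv[X]=\mathcal A_0X+r^{\frac{s-1}2}\mathcal A_1X, \]
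with $\mathcal A_0,\mathcal A_1$ of order $2$. This gives (\ref{pt}). Likewise, $t^{3/2}\nabla^\Phi v[\tilde X]$ has the same form with operators of order $3$. We obtain (\ref{bil}) from (\ref{prod}), placing the first factor in $\BB_\infty$ and the second in $\BB$.
\end{proof}

\subsection{End of the proof of Theorem \ref{stab}}\label{s34}

Let $\chi_0\in C_c^\infty(\R)$ be equal to $1$ near $0$, and set $X^0=(t-T)\chi_0(t-T)X^{\mathrm{in}}$. By Bernstein's inequality, $\|X^0\|_{\mathcal X}\leq C_T\nu$. For $Y\in\BB$, define
\[
X=X^0+\mathcal G\PP Y,\qquad\nabla\pi=(I-\PP)Y.
\]
The field $X$ is divergence-free. By Lemma \ref{structure}, the equation
\begin{equation}\label{final}
t^2\mathcal L(KX)+\nabla^\Phi\pi+t^2f+t^2v[X]\cdot\nabla^\Phi v[X]=0
\end{equation}
is equivalent to $Y=\mathcal T(Y)$, where
\[
\mathcal T(Y)=\mathcal SX+(I-F^{-T})(I-\PP)Y-t^2f-t^2v[X]\cdot\nabla^\Phi v[X]-t^2(\partial_t-\Delta)^2X^0.
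\]
Let $\varepsilon_0,\nu\leq1$. By Lemmas \ref{green} and \ref{source}, on the ball $\|Y\|_\BB\leq\varepsilon_0$ we have
\[
\|\mathcal T(Y)\|_\BB\leq C\big(T^{-\kappa}\varepsilon_0+\varepsilon_0^2+T^{1-\gamma}\big)+C_T\nu.
\]
The Lipschitz constant of $\mathcal T$ on this ball is at most $C(T^{-\kappa}+\varepsilon_0)+C_T\nu$.

We choose $\varepsilon_0$ small, then $T$ large, and then $\nu$ small. The map $\mathcal T$ is then a contraction of the ball. For its fixed point, (\ref{pt}) gives
\begin{equation}\label{vb}
|v[X]|\leq t^{-\frac12}(1+r)^{-\frac{s-1}2}.
\end{equation}

Let $u=\ua+v[X]$, viewed in the physical variable. The derivatives of $X$ that appear in (\ref{key}) are locally integrable, and all coefficients are smooth. Thus (\ref{key}) and (\ref{final}) show that $u$ solves the Navier--Stokes equations in the sense of distributions. The field $u$ is bounded and continuous, and it tends to zero at spatial infinity, locally uniformly in time. By Lemma \ref{green} and the choice of $X^0$, we have $v[X](T)=KX^{\mathrm{in}}$. Hence $u(T)=\ua(T)+v_0$.

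It remains to check (\ref{mild}), with initial time $T$. Let $g$ be the difference between its two sides. It is bounded, continuous and divergence-free, and it vanishes at time $T$ and at spatial infinity. Moreover $(\partial_t-\Delta)g$ is a gradient. So $\partial_ig_j-\partial_jg_i$, mollified in space, is a bounded solution of the heat equation with zero data, and it vanishes. Therefore $g(t)$ is harmonic, and $g=0$. Together with (\ref{vb}), this proves Theorem \ref{stab}. \qed

\subsection{Proof of Theorem \ref{main}}

Fix $T$ as in Theorem \ref{stab}, and take
\[ u_0=\ua(T)=V_T+\dv\Psi_T. \]
The pointwise bound on $u_0$ follows from Proposition \ref{profile}. We have $\lambda^\alpha V_T(\lambda\,\cdot)\to U_0$ in $L^1_{\mathrm{loc}}$. Since $b-a<1-\alpha$, we also have $\lambda^{\alpha-1}\Psi_T(\lambda\,\cdot)\to0$ locally uniformly. This proves the first item.

For every $\varepsilon>0$, $|V_T-U_0|$ is at most $\varepsilon|y|^{-\alpha}$ plus an integrable function. Hence
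\[ t^{\frac\alpha2}\|e^{t\Delta}(V_T-U_0)\|_{L^\infty}\leq C\varepsilon+C_\varepsilon t^{\frac{\alpha-d}2}. \]
Let $R=t^{1/2b}$, and let $\chi_R$ be a standard cutoff equal to $1$ on $B(0,R)$ and supported in $B(0,2R)$. For $t\geq1$,
\[
\|e^{t\Delta}\dv\Psi_T\|_{L^\infty}\leq Ct^{-\frac12}\|\chi_R\Psi_T\|_{L^\infty}+\|\dv((1-\chi_R)\Psi_T)\|_{L^\infty}\leq CR^{-a}=Ct^{-\beta}.
\]
Since $\beta>\frac\alpha2$ and $e^{t\Delta}U_0$ is self-similar, the second item follows.

Finally, the solution of (\ref{NS}) is the one given by Theorem \ref{stab} with $v_0=0$, shifted by $T$ in time. Let $|\mathcal U|$ reach its maximum $c_0>0$ at $(z_0,\theta_0)$. Necessarily $z_0\neq0$. Because $\varphi(t^{1/2b}z)=t^{(1-b)/2b}\varphi(z)$, there are points $z_t\to z_0$ such that $\varphi(t^{1/2b}z_t)=\theta_0$ modulo $2\pi$. The second item of Proposition \ref{profile} then gives $t^\beta\|\ua(t)\|_{L^\infty}\to c_0$. Since $\beta<\frac12$, the third item follows from Theorem \ref{stab}. \qed

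\appendix
\section{Proof of Proposition \ref{barrier}}\label{app}

Set $\beta_*=\frac\alpha{1+\alpha}<\frac12$. We may assume that $\limsup t^{\beta_*}\|u(t)\|_{L^\infty}$ is finite, and we let $M$ be any larger number. For $\lambda\geq2t$, applying $e^{(\lambda-t)\Delta}$ to (\ref{mild}) gives
\[
e^{\lambda\Delta}u_0=e^{(\lambda-t)\Delta}u(t)+\int_0^te^{(\lambda-t')\Delta}\PP\dv(u\otimes u)(t')\,dt'.
\]
The kernel of $e^{\lambda\Delta}\PP\dv$ has $L^1$ norm $C\lambda^{-1/2}$. So for large $t$,
\[
\|e^{\lambda\Delta}u_0\|_{L^\infty}\leq Mt^{-\beta_*}+C\lambda^{-\frac12}M^2t^{1-2\beta_*}.
\]
For large $\lambda$, we define $t$ by $\lambda^{1/2}=Mt^{\frac1{1+\alpha}}$. Then $\lambda\geq2t$ because $\alpha<1$, and the right-hand side is at most $CM^{1+\alpha}\lambda^{-\alpha/2}$. Taking the infimum over $M$ ends the proof. \qed

\end{document}
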